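\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\addtocounter{section}{-1}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}

\begin{document}

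\title[Hausdorff measure and spectral scales]{Hausdorff measure and commutativity for spectral scales in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1,\dots,b_n$ be self-adjoint operators in a finite von Neumann algebra with a faithful normal tracial state, let $N$ be the von Neumann algebra they generate, and let $B\subset\R^{n+1}$ be their {\bf spectral scale}. Akemann and Anderson proved that $N$ is abelian when $B$ has countably many extreme points. We show that it is enough for the exposed points of $B$ to have length zero, and that $N$ is then also atomic. Finite length is not enough. We then treat every dimension. If $k\ge1$ and the exposed points have $(k+1)$-dimensional Hausdorff measure zero, then the $b_i$ span a space of dimension at most $3k-1$ modulo the center of $N$. This bound is best possible for $k=1$ and $k=2$. For larger $k$ the best bound lies between $\lfloor 5k/2\rfloor$ and $3k-1$. We also show that $N$ is abelian and atomic exactly when $B$ is a countable sum of line segments.
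\end{abstract}

\maketitle

\section{Introduction}

The spectral scale of a tuple of self-adjoint operators was introduced by Akemann, Anderson and Weaver \cite{AAW}. This paper shows how the size of its set of extreme points limits the failure of the operators to commute. We first fix notation and recall the earlier results.

\begin{notation}
Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $b_1,\dots,b_n\in M$ are self-adjoint. Their {\bf spectral scale} is the compact convex set
\[
B=\{\Psi(a):a\in M,\ 0\le a\le 1\},\qquad \Psi(a)=(\tau(a),\tau(b_1a),\dots,\tau(b_na)).
\]
\begin{enumerate}
\item $N$ is the von Neumann algebra generated by $1,b_1,\dots,b_n$, and $\|a\|_2=\tau(a^*a)^{1/2}$.
\item $V$ is the real span of $1,b_1,\dots,b_n$, and $Z$ is its intersection with the center of $N$. All dimensions are taken over $\R$. The {\bf noncentral dimension} of the tuple is
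\[
d=\dim V-\dim Z .
\]
Thus $d=0$ exactly when $N$ is abelian.
\item A self-adjoint operator $x$ has positive and negative parts $x_\pm$, and $p_x$ is the support projection of $x_+$. For real $s$ we abbreviate $x-s1$ to $x-s$.
\item $\ext(B)$ and $\exp(B)$ are the sets of extreme and exposed points of $B$, so that $\exp(B)\subset\ext(B)$. We write $\cH^j$ for $j$-dimensional Hausdorff outer measure and call $\cH^1$ {\bf length}.
\end{enumerate}
\end{notation}

Deleting a $b_i$ that is a linear combination of $1$ and the others replaces $B$ by a linearly isomorphic set. We may therefore assume that $1,b_1,\dots,b_n$ is a basis of $V$. We use it to identify $V$ with $\R^{n+1}$, so that $\lan x,\Psi(a)\ran=\tau(xa)$ for $x\in V$.

We need two facts from \cite[Theorems 2.3 and 2.4]{AAW}; see also \cite[Theorem 0.2]{AA}.

\begin{theorem}\label{AAW}
\begin{enumerate}
\item Each extreme point of $B$ is $\Psi(a)$ for exactly one $a$ with $0\le a\le1$, and this $a$ is a projection in $N$.
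\item For $x\in V$, the maximum of $\tau(xa)$ over $0\le a\le 1$ is attained exactly when $p_x\le a\le 1-p_{-x}$.
\end{enumerate}
\end{theorem}

We call the projections in (1) {\bf extreme projections}. Akemann and Anderson proved that an isolated extreme point comes from a central projection, that $\ext(B)$ is finite exactly when $N$ is abelian and finite dimensional, and that $N$ is abelian whenever $\ext(B)$ is countable \cite[Theorem 5.4, Corollary 5.6, Theorem 6.1]{AA}.

The later criteria of this kind known to us concern polyhedra. Li, Poon and Wang \cite{LPW} showed that Hermitian matrices commute exactly when all their joint $k$-numerical ranges are polyhedral. Chan, Li and Poon \cite{CLP} extended the sufficiency of this condition to compact operators. Schmitt \cite[Theorem 6.4]{Sch} showed that two density matrices, one of them invertible, commute exactly when their testing region is a polygon. His proof uses the second derivative of the trace of a positive part, and Lemma \ref{hessian} below is a substitute for that formula which needs no eigenvectors or spectral gap.

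Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $\cH^1(\exp(B))=0$, then $N$ is abelian and atomic.
\item If $k\ge1$ is an integer and $\cH^{k+1}(\exp(B))=0$, then $d\le 3k-1$.
\end{enumerate}
\end{theorem}

In particular, if $N$ is not abelian, then $\exp(B)$ has Hausdorff dimension at least $\lceil (d+1)/3\rceil$. When $N$ is a factor we have $d=n$.

Part (1) is sharp, since a noncommuting pair can have a set of extreme points of finite length. Part (2) is sharp for $k=1$ and $k=2$. For every $k$ there is an example with $d=\lfloor 5k/2\rfloor$, and we have not determined the best bound for $k\ge3$.

The paper is arranged as follows.
\begin{itemize}
\item Examples that show the limits of Theorem \ref{main} (\S1).
\item A lower bound for the second derivative of the support function of $B$ (\S2).
\item A local form of part (1), and a geometric characterization of the abelian atomic case (\S3).
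\item The proof of part (2) (\S4 and \S5).
\end{itemize}

The proof passes through the number $r$, the largest codimension in $V$ of the space of elements commuting with an extreme projection. In \S3 we show that $\exp(B)$ has positive $r$-dimensional measure. The harder step is the inequality $d\le 3r-1$. For this we choose a projection that attains $r$ and construct a convex cone in its commutant. Maximality of $r$ forces the boundary of the cone to lie on the zero sets of two determinants of size $r$, and it limits the curvature of that boundary. These two facts bound the number of variables on which the cone depends.

\section{Examples}

We begin with the examples that establish the sharpness assertions.

\begin{example}\label{sym}
Let $V$ be the space of real symmetric matrices in $M=M_m(\mathbb C)$. Then $\Psi(a)$ records the entrywise real part of $a$, so $B$ is linearly isomorphic to $\{a\in V:0\le a\le1\}$. Its extreme points correspond to the real projections.

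For $m=2$ we have $d=2$, and $\ext(B)$ consists of an ellipse and two points. Thus $\ext(B)$ has finite length although $N$ is not abelian. For $m=3$ we have $d=5$, and $\ext(B)$ consists of two smooth projective planes and two points.

If we form $V_1\oplus V_2\subset M_1\oplus M_2$, the noncentral dimensions add and the spectral scale is linearly isomorphic to $B_1\times B_2$. Take $\lfloor k/2\rfloor$ summands with $m=3$, and one more with $m=2$ if $k$ is odd. Then $d=\lfloor5k/2\rfloor$, and $\ext(B)$ is a finite union of compact smooth manifolds of dimension at most $k$.
\end{example}

Length zero is strictly weaker than countability, even for one operator.

\begin{example}
Let $M=\ell^\infty$, with minimal projections $e_j$, and let $b_1=\sum\gl_je_j$, where the $\gl_j$ are distinct and dense in $[0,1]$. The projections $p_{b_1-s}$ with $s\in[0,1]\setminus\{\gl_j\}$ give uncountably many exposed points. The boundary of $B$ consists of two Lipschitz graphs over $[0,1]$. Each contains a segment of slope $\gl_j$ over an interval of length $\tau(e_j)$. These lengths add up to $1$, so $\cH^1(\ext(B))=0$.
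\end{example}

The proof in \cite{AA} is topological, and one might hope to replace countability by total disconnectedness. This is not possible.

\begin{example}
Let $M=M_2(\mathbb C)\oplus\ell^\infty$, let the points $\zeta_j=(s_j,t_j)$ be dense in the disc of radius $2$ about the origin, and put
\[
b_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus(s_j),\qquad
b_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus(t_j).
\]
These operators do not commute. By Theorem \ref{convex}(1) and Lemma \ref{cont} below, an extreme projection $q\oplus1_S$ is a $\|\cdot\|_2$-limit of projections $p_x$ with $x=u_0+u_1b_1+u_2b_2$.

Suppose $q$ has rank one. We may then normalize so that $\mathbf u=(u_1,u_2)$ is a unit vector and $|u_0|\le1$, and pass to a limit of the coefficients. The closure of $\{\zeta_j:j\in S\}$ is the part of the disc where $u_0+\lan\mathbf u,\zeta\ran\ge0$. So $S$ determines $\mathbf u$, and hence $q$.

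Each $S$ therefore occurs in at most three extreme projections. By Lemma \ref{cont}, $S$ is constant on connected subsets of $\ext(B)$. Hence $\ext(B)$ is totally disconnected.
\end{example}

\section{Preliminaries on the support function}

The support function of $B$ is
\[
h(x)=\max_{0\le a\le1}\tau(xa)=\tau(x_+),\qquad x\in V .
\]
By Theorem \ref{AAW}(2) and the faithfulness of $\tau$, the face of $B$ determined by $x$ is a single point exactly when the operator $x$ is injective. Hence $h$ is differentiable exactly at the injective elements, where $\nabla h(x)=\Psi(p_x)$, and $\exp(B)$ is the range of $\nabla h$. For each $x$, the operator $x-s$ is injective for all but countably many $s$.

We use three classical results. The first is Straszewicz's theorem \cite[Theorem 18.6]{Rock}, the second is \cite[Theorem 25.5]{Rock}, and the third is Alexandrov's theorem in the form given in \cite[Theorems 13.2 and 13.51]{RW}.

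\begin{theorem}\label{convex}
\begin{enumerate}
\item $\exp(B)$ is dense in $\ext(B)$.
\item $\nabla h$ is continuous on its domain.
\item For almost every $x$, $h$ is differentiable at $x$ and there is a positive semidefinite matrix $H_x$ with
\begin{align*}
h(x+y)&=h(x)+\lan\nabla h(x),y\ran+\tfrac12\lan H_xy,y\ran+o(|y|^2),\\
\nabla h(x+y)&=\nabla h(x)+H_xy+o(|y|).
\end{align*}
In the second formula, $x+y$ ranges over the domain of $\nabla h$.
\end{enumerate}
\end{theorem}

\begin{definition}
The {\bf commutator rank} of a projection $p\in N$ is $\rk(p)=\dim pV(1-p)$. It is the codimension of $\{y\in V:yp=py\}$ in $V$, and it vanishes exactly when $p$ is central in $N$. We put
\[
r=\max_{x\in V}\ \dim x_+Vx_- .
\]
\end{definition}

We shall often use the fact that the rank of a linear map on a finite dimensional space does not drop under small perturbations. Since $x_\pm$ depend continuously on $x$, the maximum above is attained on an open set. For injective $x$ we have $\dim x_+Vx_-=\rk(p_x)$. So $r=\rk(p_x)$ for some injective $x$. If $r=0$, then $p_{x-s}$ is central for each $x\in V$ and a dense set of $s$, and so $N$ is abelian.

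\begin{lemma}\label{cont}
The map that sends an extreme point to its extreme projection is continuous for $\|\cdot\|_2$. Consequently, for each $j$, the points $\Psi(p)$ with $p$ extreme and $\rk(p)\ge j$ form a relatively open subset of $\ext(B)$.
\end{lemma}

\begin{proof}
Let $p_m$ and $p$ be extreme projections with $\Psi(p_m)\to\Psi(p)$. Every weak* cluster point $a$ of $(p_m)$ has $\Psi(a)=\Psi(p)$, and so equals $p$. Thus $p_m\to p$ weak*, and
\[
\|p_m-p\|_2^2=\tau(p_m)+\tau(p)-2\tau(p_mp)\to0 .
\]
The maps $y\mapsto p_my(1-p_m)$ then converge to $y\mapsto py(1-p)$, which gives the second assertion.
\end{proof}

Together with Theorem \ref{convex}(1), this shows that $r$ is the largest commutator rank of an extreme projection.

\begin{lemma}\label{hessian}
If $x$ is as in Theorem \ref{convex}(3), then
\[
\lan H_xy,y\ran\ \ge\ \frac{\|p_xy(1-p_x)\|_2^2}{\|x\|},\qquad y\in V.
\]
In particular, the rank of $H_x$ is at least $\rk(p_x)$.
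\end{lemma}

\begin{proof}
Put $p=p_x$ and $w=py(1-p)$. Rotating $p$ gives projections
\[
p(s)=e^{s(w^*-w)}pe^{-s(w^*-w)}=p+s(w+w^*)+s^2(w^*w-ww^*)+O(s^3).
\]
We have $\tau(x(w+w^*))=0$ and $\tau(y(w+w^*))=2\|w\|_2^2$. Also $|\tau(x(w^*w-ww^*))|\le2\|x\|\,\|w\|_2^2$. Taking $s=t/(2\|x\|)$, we obtain
\[
h(x+ty)\ge\tau\big((x+ty)p(s)\big)\ge h(x)+t\tau(yp)+\frac{t^2\|w\|_2^2}{2\|x\|}+O(t^3).
\]
Comparison with the expansion of $h$ proves the inequality.
\end{proof}

\section{Length zero and central projections}

We now convert Lemma \ref{hessian} into a statement about measure.

\begin{theorem}\label{local}
Let $p$ be an extreme projection with $\rk(p)\ge j\ge1$. Then $\cH^j(\exp(B)\cap O)>0$ for every open neighborhood $O$ of $\Psi(p)$.
\end{theorem}

\begin{proof}
By Lemma \ref{cont} and parts (1) and (2) of Theorem \ref{convex}, there is a ball in $V$ all of whose injective elements $x$ satisfy $\nabla h(x)\in O$ and $\rk(p_x)\ge j$. By Lemma \ref{hessian}, $H_x$ has $j$ independent columns for almost every $x$ in this ball. So there is a $j$-dimensional coordinate subspace $E$ such that $H_x$ is injective on $E$ for a set of $x$ of positive measure in the ball. By Fubini's theorem, some translate of $E$ meets this set in a set $S$ with $\cH^j(S)>0$.

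Let $S_m$ consist of the $x\in S$ such that
\[
|\nabla h(x')-\nabla h(x)|\ge|x'-x|/m\quad\text{whenever } x'\in S,\ |x'-x|<1/m .
\]
The expansion of $\nabla h$ shows that $S=\bigcup_m S_m$. Hence some $S_m$ has a subset $S'$ of diameter less than $1/m$ with $\cH^j(S')>0$. On $S'$ the map $\nabla h$ has a Lipschitz inverse, so $\cH^j(\nabla h(S'))>0$. Finally, $\nabla h(S')\subset\exp(B)\cap O$.
\end{proof}

The case $j=1$ extends the theorem of \cite{AA} on isolated extreme points.

\begin{corollary}\label{central}
Let $p$ be an extreme projection. If the exposed points in some neighborhood of $\Psi(p)$ have length zero, then $p$ is central in $N$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Corollary \ref{central} we have $r=0$, so $N$ is abelian. Fix $i$ and put $f(s)=\tau(p_{b_i-s})$. This function decreases from $1$ to $0$, and its jumps are the traces of the eigenprojections of $b_i$. Every number in $[0,1]$ outside the closed jump intervals equals $f(s)$ for some $s$ with $b_i-s$ injective, and so is the first coordinate of an exposed point. These numbers form a null set, so the jumps add up to $1$. Thus the eigenprojections of each $b_i$ add up to $1$. The nonzero products of one eigenprojection from each $b_i$ are minimal in $N$ and have sum $1$.
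\end{proof}

The same lemma gives a countable version of the equivalence in \cite[Corollary 5.6]{AA}.

\begin{corollary}
$N$ is abelian and atomic if and only if $B=\sum_j[0,\mathbf v_j]$ for a finite or infinite sequence of vectors with $\sum_j|\mathbf v_j|<\infty$.
\end{corollary}

\begin{proof}
Theorem \ref{AAW}(1) implies that $B=\{\Psi(a):a\in N,\ 0\le a\le1\}$. If $N$ is abelian and atomic with minimal projections $e_j$, we may therefore take $\mathbf v_j=\Psi(e_j)$.

Conversely, suppose $B$ has this form, so that $h(x)=\sum_j\lan x,\mathbf v_j\ran_+$. On every line the distributional second derivative of $h$ is a purely atomic measure, so its pointwise second derivative vanishes almost everywhere. By Fubini's theorem the diagonal of $H_x$, and hence $H_x$ itself, vanishes for almost every $x$. Lemma \ref{hessian} gives $r=0$, so $N$ is abelian. The spectral distribution of $b_i$ is the second derivative of $s\mapsto h(b_i-s)$, which is purely atomic. It follows as above that $N$ is atomic.
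\end{proof}

\section{Projections of maximal commutator rank}

If $\cH^{k+1}(\exp(B))=0$, then $r\le k$ by Theorem \ref{local}. Since $r=0$ implies $d=0$, part (2) of Theorem \ref{main} is a consequence of the next result.

\begin{theorem}\label{rank}
If $r\ge1$, then $d\le3r-1$.
\end{theorem}

The proof occupies the lemmas of this section and the next. Assume $r\ge 1$. The dimension of $[x,V]$ is maximal on a dense open subset of $V$. We may therefore fix an injective $x_0\in V$ for which $\dim[x_0,V]$ is maximal and $p=p_{x_0}$ has commutator rank $r$. Put
\[
U=\{y\in V:yp=py\},\qquad W=pV(1-p),
\]
and let $A$ be the von Neumann algebra generated by $U$. Then $1,x_0\in U$, $\dim W=r$ and $\dim V=\dim U+r$.

For $x\in U$, the map $a\mapsto pa(1-p)$ sends $x_+Vx_-$ onto $x_+Wx_-$ and kills $x_+Ux_-$. Hence
\begin{equation}\label{trade}
\dim x_+Ux_-+\dim x_+Wx_-\le r,\qquad x\in U .
\end{equation}
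The set $\Omega=\{x\in U:\dim x_+Wx_-=r\}$ is open in $U$ and contains $x_0$. Moreover,
\begin{equation}\label{cen}
p_x\text{ is central in }A\text{ for every }x\in\Omega .
\end{equation}
For injective $x$ this follows from $x_+Ux_-=0$. In general $p_x$ is the strong limit of projections $p_{x-s}$ with $s\downarrow0$ and $x-s$ injective.

Thus, for small $\eps>0$, the projections
\[
e_\eps=p_{x_0-\eps},\qquad f_\eps=1-p_{x_0+\eps}
\]
are central in $A$. They increase to $p$ and $1-p$ as $\eps\downarrow0$.

The first lemma breaks $W$ into finitely many pieces, on each of which the center of $A$ acts by scalars. It uses the standard localization of an inner product module at a state; compare \cite{Pas}. The maps $\ell$ and $\rho$ come from left and right multiplication.

\begin{lemma}\label{model}
There are a finite sum of Hilbert spaces $\cK=\bigoplus_\ga\cK_\ga$, nonzero real subspaces $W_\ga\subset\cK_\ga$ whose dimensions $r_\ga$ add up to $r$, and unital linear maps $\ell,\rho$ from $U$ to the self-adjoint operators on $\cK$. The maps preserve the summands and have commuting ranges. With
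\[
\cW=\bigoplus_\ga W_\ga,\qquad g(x)=\dim\ell(x)_+\rho(x)_-\cW ,
\]
they have these properties.
\begin{enumerate}
\item $\ell(x_0)$ and $-\rho(x_0)$ are positive and invertible.
\item For $x\in U$, each of the spaces $\ell(x)_+\ell(U)\ell(x)_-$ and $\rho(x)_+\rho(U)\rho(x)_-$ has dimension at most $r-g(x)$.
\item If $g(x)=r$, then $x\in\Omega$, and $\ell(x)$ and $\rho(x)$ are semidefinite on each $\cK_\ga$.
\item If a closed subspace of $\cK_\ga$ is invariant under $\ell(U)$ and $\rho(U)$ and contains a nonzero vector of $W_\ga$, then it contains $W_\ga$.
\item If $\ell(u)=\rho(u)=0$ and $[u,w]=[x_0,w']$ with $w,w'\in W$, then $w'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps$ so small that $e=e_\eps$ and $f=f_\eps$ are central in $A$ and $w\mapsto ewf$ is injective on $W$. Let $\cD$ be the abelian von Neumann algebra on $L^2(N,\tau)$ generated by left and right multiplication by the center of $A$. Choose a basis $(w_j)$ of $W$ and put $\mu(c)=\sum_j\lan cw_j,w_j\ran$ for $c\in\cD$. Let $\cD_0$ be the reduction of $\cD$ by the support of $\mu$, and let $\cE$ be the complex span of $AWA$.

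The algebra $\cD$ commutes with both multiplications by $A$. So for $\xi\in\cE$ the positive functional $c\mapsto\lan c\xi,\xi\ran$ is dominated by a multiple of $\mu$. The Radon--Nikodym theorem and polarization give a unique positive $\cD_0$-valued Hermitian form on $\cE$ with
\[
\lan c\xi,\eta\ran=\mu(c\{\xi,\eta\}),\qquad c\in\cD .
\]
For $a\in A$ we have $\{a\xi,\eta\}=\{\xi,a^*\eta\}$ and $\{a\xi,a\xi\}\le\|a\|^2\{\xi,\xi\}$, and likewise on the right. Multiplying $\xi$ on either side by a central element of $A$ multiplies $\{\xi,\eta\}$ by the corresponding element of $\cD$.

For a character $\chi$ of $\cD_0$, let $\iota_\chi:\cE\to\cK^\chi$ be the map into the Hilbert space defined by the form $\chi(\{\cdot,\cdot\})$. Multiplication induces a $*$-representation $\ell$ and a commuting $*$-antirepresentation $\rho$ of $A$ on $\cK^\chi$. Both are scalar on the center of $A$. Call $\chi$ admissible if $\ell(e)=\rho(f)=1$. If $0\ne w\in W$, then $\{ewf,ewf\}\ne0$, so $\iota_\chi(ewf)\ne0$ for some $\chi$. This $\chi$ is admissible and $\iota_\chi(w)\ne0$.

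Consider maps $\theta=z\iota_\chi$, where $\chi$ is admissible and $z$ is a projection on $\cK^\chi$ commuting with $\ell(U)$ and $\rho(U)$. They are bimodule maps over the $C^*$-algebra generated by $U$. Choose a sequence $\theta_1,\dots,\theta_m$ of such maps, as long as possible, for which the spaces
\[
W^0=W,\qquad W^\ga=W^{\ga-1}\cap\ker\theta_\ga
\]
decrease strictly. The previous paragraph shows that $W^m=0$. If $\theta_\ga=z\iota_\chi$, put $\cK_\ga=z\cK^\chi$ and $W_\ga=\theta_\ga(W^{\ga-1})$, and restrict $\ell$ and $\rho$ to $\cK_\ga$. Then $W_\ga\ne0$ and $\sum r_\ga=r$.

Admissibility gives $\ell(x_0)\ge\eps$ and $\rho(x_0)\le-\eps$, which is (1). For $x\in U$, the map $\theta_\ga$ sends $x_+W^{\ga-1}x_-$ onto $\ell(x)_+\rho(x)_-W_\ga$ and kills $x_+W^\ga x_-$. Summing over $\ga$ gives $g(x)\le\dim x_+Wx_-$, and (2) follows from \eqref{trade}. If $g(x)=r$, then $x\in\Omega$, and by \eqref{cen} the projection $p_x$ acts as $0$ or $1$ on each side of each $\cK^\chi$. This proves (3).

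If a subspace violated (4), let $z'$ be the projection onto its orthogonal complement in $\cK_\ga$. Inserting $z'\theta_\ga$ just before $\theta_\ga$ would give a longer sequence, which is impossible. Finally, applying $\theta_\ga$ to the equation in (5) gives $(\ell(x_0)-\rho(x_0))\theta_\ga(w')=0$. By (1), every $\theta_\ga$ kills $w'$, so $w'\in W^m=0$.
\end{proof}

Fix these data and put
\[
K=\{u\in U:\ell(u)=\rho(u)=0\}.
\]
The next lemma shows that only central elements have been lost.

\begin{lemma}\label{kernel}
$K\subset Z$.
\end{lemma}

\begin{proof}
Let $u\in K$. We first show that $u$ is central in $A$. For small $|s|$ and every real $t$, the element $x=x_0-s+tu$ has $g(x)=r$, so $p_x$ is central in $A$.

Take $z=e_\eps$ for a small $\eps>0$, and assume also that $|s|<\eps$. Then $a=(x_0-s)z$ is positive and invertible in $Az$. Put $c=a^{-1/2}ua^{-1/2}$. The support of the positive part of $a+tuz$ is the central projection $p_xz$. Being central, it is also the support of the positive part of
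\[
a^{-1/2}(a+tuz)a^{-1/2}=z+tc .
\]
As $t$ varies, this shows that $c$ is central. Hence $ua^{-1}=c$ is central. Expanding in powers of $s$, we see that $u(x_0z)^{-j}$ is central for all $j\ge1$. Since $z$ is a norm limit of polynomials in $(x_0z)^{-1}$ with no constant term, $uz$ is central. The same argument works for $z=f_\eps$, with $a=-(x_0-s)z$ and $-z+tc$. Letting $\eps\downarrow0$ shows that $u$ is central in $A$.

Now let $v\in V$. We use a familiar observation about maps of maximal rank; compare \cite{Fl}. For $t\ne0$ the space $[x_0+tv,V]$ contains $[v,u]$, together with vectors that converge to a basis of $[x_0,V]$ as $t\to0$. Since $\dim[x_0,V]$ is maximal, we must have
\[
[u,v]=[x_0,v']\quad\text{for some }v'\in V.
\]
Multiply by $p$ on the left and $1-p$ on the right. Lemma \ref{model}(5) gives $pv'(1-p)=0$, so $v'\in U$. Hence $[u,v]$ lies in $A$ and commutes with $u$. Therefore
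\[
\|[u,v]\|_2^2=\tau(v[u,[u,v]])=0. \qedhere
\]
\end{proof}

To bound the codimension of $K$, we study the open convex cone
\[
C=\{x\in U:\ell(x)\text{ and }-\rho(x)\text{ are positive and invertible}\},
\]
which contains $x_0$. A point $x\in\partial C$ is a {\bf left boundary point} if $\rho(x)$ is invertible, and a {\bf right boundary point} if $\ell(x)$ is invertible. We give the arguments for the left side. Those for the right side are obtained by exchanging $\ell$ and $\rho$ and replacing $x$ by $-x$.

\begin{lemma}\label{boundary}
Let $x$ be a left boundary point, let $\cN=\ker\ell(x)$, and let $\nu=\dim(\cW\cap\cN)$. Then $\nu\ge1$, and $\{y\in U:\ell(y)\cN\subset\cN\}$ has codimension at most $\nu$ in $U$.
\end{lemma}

\begin{proof}
Here $\ell(x)$ is positive and not invertible, and $g(x)=r-\nu$. Hence $g(x-s)\ge r-\nu$ for small $s>0$.

Suppose $\nu=0$, and choose $\ga$ such that $\ell(x)$ is not invertible on $\cK_\ga$. By Lemma \ref{model}(3), $\ell(x)-s$ is semidefinite on $\cK_\ga$ for small $s>0$. It is not positive, so $0\le\ell(x)\le s$ there. Thus $\ell(x)$ vanishes on $\cK_\ga$, and $0\ne W_\ga\subset\cN$. This contradiction shows that $\nu\ge1$.

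The operator $\ell(x-s)_-$ equals $s$ on $\cN$. By Lemma \ref{model}(2), the map $y\mapsto\ell(x-s)_+\ell(y)|_{\cN}$ has rank at most $\nu$. Letting $s\downarrow0$, the same is true of $y\mapsto\ell(x)\ell(y)|_{\cN}$, whose kernel is the space in question.
\end{proof}

\section{Walls and the noncentral dimension}

In this section we prove that $K$ has codimension at most $2r$ in $U$. Inner products and orthogonality now refer to the real part of the inner product of $\cK$.

Let $\beta(x)$ be the compression of $\ell(x)$ to the Euclidean space $\cW$. It is symmetric and $\beta(1)=1$, so $\det\beta$ is a hyperbolic polynomial in the sense of G\aa rding \cite{Gar}. Normalize each of its irreducible real factors $P$ by $P(1)=1$. Then
\[
P(x-t)=\prod_i(\gl_i(x)-t),
\]
where the $\gl_i(x)$ are eigenvalues of $\beta(x)$. We call them the {\bf roots} of $P$. There is a proper algebraic set $\Sigma\subset U$, invariant under adding scalars, off which the roots of all the distinct factors are pairwise different. Off $\Sigma$ they are locally analytic functions of $x$. For $x\notin\Sigma$ put
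\begin{align*}
E_i(x)&=\cW\cap\ker(\ell(x)-\gl_i(x)),\\
F_i(x)&=\{y\in U:\ell(y)w=(\partial_y\gl_i(x))\,w\text{ for all }w\in E_i(x)\},
\end{align*}
where $\partial_y$ is the derivative in the direction $y$. Let $D^2\gl_i$ denote the Hessian of $\gl_i$.

\begin{lemma}\label{uniform}
We may enlarge $\Sigma$, keeping the properties above, so that for $x\notin\Sigma$ the numbers
\[
\nu=\dim E_i(x),\qquad\omega=\codim F_i(x),\qquad\operatorname{rank}D^2\gl_i(x)
\]
depend only on the factor $P$ to which $\gl_i$ belongs.
\end{lemma}

\begin{proof}
The point $\xi=x-\gl_i(x)$ satisfies $P(\xi)=0$, and $E_i(x)$ is the kernel of $\ell(\xi)|_{\cW}$. This map takes values in a fixed finite dimensional space. By implicit differentiation, $d\gl_i(x)$ and $D^2\gl_i(x)$ are fixed rational functions of $\xi$. Their denominators are powers of the derivative of $P$ in the direction $1$.

The three numbers can thus be computed by Gaussian elimination over the fraction field of $\R[U]/(P)$. The result is valid at every $\xi$ where a certain polynomial $Q$, not divisible by $P$, is nonzero. The polynomials $P(x-t)$ and $Q(x-t)$ are coprime, so their resultant in $t$,
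\[
\pm\prod_iQ(x-\gl_i(x)),
\]
is a nonzero polynomial in $x$. It is invariant under adding scalars. Add its zero set to $\Sigma$, and do this for each $P$.
\end{proof}

Make the same construction for $\rho$, and let $\Sigma$ serve for both sides. A factor of $\det\beta$ is a {\bf left wall} if it vanishes at some left boundary point outside $\Sigma$. {\bf Right walls} are defined in the same way from $\rho$.

\begin{lemma}\label{walls}
\begin{enumerate}
\item The product of all the walls vanishes on $\partial C$.
\item For every wall we have $\nu\ge1$ and $\omega\le\nu$, and its roots satisfy $F_i=\ker D^2\gl_i$ off $\Sigma$.
\item If $\gl_1,\dots,\gl_m$ are the roots of a wall, then $\codim\bigcap_iF_i\le m\omega/2$ off $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\partial C$, and suppose for instance that $\ell(x)$ is not invertible. Choose $x'\in C\setminus\Sigma$ near $x$, and let $s$ be the least point of the spectrum of $\ell(x')$. Then $x'-s$ is a left boundary point outside $\Sigma$ and near $x$. By Lemma \ref{boundary}, $\det\beta$ vanishes there, and hence so does some wall. This proves (1).

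Let $P$ be a left wall, and let $\bar x\notin\Sigma$ be a left boundary point at which one of its roots is $0$. Lemma \ref{boundary} at $\bar x$ gives $\nu\ge1$. For any root $\gl_i$ of $P$, the spaces $E_i(x)$ form locally a smooth vector bundle. If $w$ is a section of it, differentiation gives
\begin{equation}\label{diff}
(\ell(x)-\gl_i)\,\partial_yw=-(\ell(y)-\partial_y\gl_i)\,w .
\end{equation}
Consequently
\begin{equation}\label{fibre}
y\in F_i\iff\partial_yw\in E_i\text{ for every section }w\text{ of }E_i .
\end{equation}
If $w$ has norm one, \eqref{diff} gives $\partial_y\gl_i=\lan\ell(y)w,w\ran$. Differentiating again, and using \eqref{diff} and $\lan w,\partial_{y'}w\ran=0$, we get
\begin{equation}\label{second}
D^2\gl_i(y,y')=-2\lan(\ell(x)-\gl_i)\,\partial_yw,\partial_{y'}w\ran .
\end{equation}
So $F_i\subset\ker D^2\gl_i$.

Now take the root that vanishes at $\bar x$. Since $\ell(\bar x)\ge0$, \eqref{second} and \eqref{fibre} show that $F_i(\bar x)=\ker D^2\gl_i(\bar x)$. If $\ell(y)$ preserves $\cN=\ker\ell(\bar x)$, then at $\bar x$ the right side of \eqref{diff} lies in $\cN$ and the left side is orthogonal to $\cN$. Both vanish, so $y\in F_i(\bar x)$. Lemma \ref{boundary} now gives $\omega\le\nu$. Lemma \ref{uniform} carries these conclusions to all roots of $P$ and all $x\notin\Sigma$, which proves (2).

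By (2), the form $\bigoplus_iD^2\gl_i$ is nondegenerate on $\bigoplus_iU/F_i$, a space of dimension $m\omega$. The sum of the roots of $P$ is linear in $x$, so $\sum_iD^2\gl_i=0$. Thus the diagonal image of $U$ is totally isotropic, and its dimension is at most $m\omega/2$. This is (3).
\end{proof}

Call a wall, or one of its roots, {\bf flat} if $\omega=0$, {\bf thin} if $\omega=\nu=1$, and {\bf thick} otherwise. A thick wall has $\nu\ge2$. The thin roots need separate bookkeeping, which we now set up.

\begin{definition}
Choose a ball $G\subset C\setminus\Sigma$, and let $I$ index the roots of the left walls on $G$. After shrinking $G$, each inclusion $F_j\subset F_i$ holds everywhere or nowhere on $G$. We have $E_i=\bigoplus_\ga(E_i\cap W_\ga)$. The dimensions $\nu_{i\ga}$ of the summands are upper semicontinuous and have constant sum, so they are constant on $G$. Put $I_\ga=\{i\in I:\nu_{i\ga}>0\}$.

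Consider the thin roots $i\in I_\ga$ for which no thick $j\in I_\ga$ has $F_j\subset F_i$. Divide them into {\bf classes}, two roots being in the same class when they have the same hyperplane $F_i$. Put
\[
c_\ga=\#\{\text{flat roots in }I_\ga\}+\sum_{i\in I_\ga\text{ not flat}}\nu_{i\ga}+\#\{\text{classes in }I_\ga\}.
\]
Define $c'_\ga$ in the same way from the right walls, using a common ball $G$. Further shrinking of $G$ does not change these numbers.
\end{definition}

\begin{lemma}\label{count}
$\dim U-\dim K\le\sum_\ga(c_\ga+c'_\ga)$.
\end{lemma}

\begin{proof}
Fix $x\in G$ and put $Y=\bigcap_{i\in I}\big(F_i(x)\cap\ker d\gl_i(x)\big)$. We count the linear conditions that define $Y$. A thick wall of degree $m$ imposes at most $m+m\omega/2\le m\nu$ conditions, by Lemma \ref{walls} and $\nu\ge2$. A flat root imposes one. A thin root imposes $d\gl_i(y)=0$ and $y\in F_i$, and the latter condition either follows from that of a thick root or is shared by a whole class. Since $\sum_\ga\nu_{i\ga}=\nu\ge1$ for each root, we get $\codim Y\le\sum_\ga c_\ga$. The corresponding space $Y'$ for the right walls has codimension at most $\sum_\ga c'_\ga$.

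It remains to show that $Y\cap Y'\subset K$. Let $y\in Y\cap Y'$. For $i\in I$, the operator $\ell(y)$ kills the nonzero space $E_i(x)$, so $\gl_i(x)$ is an eigenvalue of $\beta(x+ty)$ for all $t$. For small $t$ the only eigenvalue near $\gl_i(x)$ is $\gl_i(x+ty)$. Hence every left wall $P$ satisfies $P(x+ty)=P(x)$ for small $t$, and so for all $t$. Also $P(x)\ne0$, since $\beta(x)$ is positive definite. The same holds for the right walls.

By Lemma \ref{walls}(1), the line $x+\R y$ misses $\partial C$, and therefore lies in $C$. Thus $\ell(x)+t\ell(y)\ge0\ge\rho(x)+t\rho(y)$ for all real $t$, which forces $y\in K$.
\end{proof}

\begin{lemma}\label{piece}
$c_\ga+c'_\ga\le2r_\ga$ for every $\ga$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove that
\begin{equation}\label{alt}
\text{either}\quad c_\ga\le r_\ga,\qquad\text{or}\quad c_\ga=r_\ga+1,\ \ r_\ga\ge2\ \text{ and }\ c'_\ga\le1 .
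\end{equation}

For a thin root $i\in I_\ga$, choose a smooth unit vector $w_i(x)$ spanning $E_i(x)\subset W_\ga$. By \eqref{fibre}, $dw_i$ has kernel $F_i$, and so has rank one. By the constant rank theorem, after shrinking $G$, the image of $w_i$ is a smooth arc in $W_\ga$. Let $v_i(x)$ be a unit tangent to this arc at $w_i(x)$, chosen smoothly. Then $v_i\perp w_i$. Moreover $\partial_yv_i=0$ for $y\in F_i$, and $\partial_yw_i$ is a nonzero multiple of $v_i$ for $y\notin F_i$. For a class $J\subset I_\ga$ put
\[
S_J=\spn\{w_i:i\in J\},\qquad\widehat S_J=\spn\{w_i,v_i:i\in J\}.
\]

Let $i\in J$ and $j\in I_\ga\setminus J$. The definition of a class gives $F_j\not\subset F_i$. For a section $w$ of $E_j$, differentiate $\lan w_i,w\ran=0$ in a direction $y\in F_j\setminus F_i$. Since $\partial_yw\in E_j$, we find that $v_i\perp E_j$ throughout $G$. If $j$ belongs to another class, differentiating $\lan v_i,w_j\ran=0$ in a direction $y\in F_i\setminus F_j$ gives $v_i\perp v_j$ as well.

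Hence the spaces $\widehat S_J$, together with the spaces $E_j\cap W_\ga$ for $j$ in no class, are mutually orthogonal subspaces of $W_\ga$. Shrink $G$ so that each equality $\widehat S_J=S_J$ holds everywhere or nowhere. If none of them holds, then $\dim\widehat S_J\ge\#J+1$ for every $J$, and adding dimensions gives $c_\ga\le r_\ga$.

Suppose instead that $\widehat S_J=S_J$ on $G$ for some $J$. The derivatives of the $w_i$, $i\in J$, then lie in $S_J$, so $S=S_J$ does not depend on $x$. It is invariant under $\ell(x)$ for all $x\in G$, and hence under $\ell(U)$. Also $\dim S\ge2$, since $S$ contains $w_i$ and $v_i$.

We need the following consequence of Lemma \ref{model}(4). Let $x\in G$, and let $T\ne0$ be a real subspace of $S$ invariant under $\ell(U)$. Since $\ell(x)$ has simple spectrum on $S$, the space $T$ is spanned by the $w_i(x)$ with $i$ in some set $J_T\subset J$. The smallest closed complex subspace that contains $T$ and is invariant under $\rho(U)$ is also invariant under $\ell(U)$, so it contains $W_\ga$. As $\rho(U)$ commutes with $\ell(x)$, it follows that
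\begin{equation}\label{pure}
W_\ga\subset\bigoplus_{i\in J_T}\ker(\ell(x)-\gl_i(x)).
\end{equation}
Thus $J_T=J=I_\ga$, and in particular $T=S$.

Applying this to $S$ itself, we get $I_\ga=J$ and $c_\ga=\dim S+1$. If $S\ne W_\ga$, then $c_\ga\le r_\ga$. So suppose $S=W_\ga$, in which case $c_\ga=r_\ga+1$ and $r_\ga\ge2$.

Let $\gl'$ be a root of a right wall that contributes to $c'_\ga$. For $x\in G$, the space $T=W_\ga\cap\ker(\rho(x)-\gl'(x))$ is nonzero and invariant under $\ell(U)$. Hence $T=W_\ga$, that is, $\rho(x)$ acts on $W_\ga$ as the scalar $\gl'(x)$. So $\gl'$ is the only such root. It is linear on $G$, and is therefore flat by Lemma \ref{walls}(2). Thus $c'_\ga\le1$, and \eqref{alt} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Lemmas \ref{count} and \ref{piece} give $\dim U\le\dim K+2r$. By Lemma \ref{kernel}, $Z$ contains $K$. It also contains $1$, which is not in $K$. Therefore
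\[
d=\dim V-\dim Z\le(\dim U+r)-(\dim K+1)\le3r-1 .
\]
This also completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
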